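\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SpinC}{{\mathrm{Spin}}^c}
\newcommand{\NInv}{\widehat\theta}
\newcommand{\spin}{\mathfrak s}
\newcommand{\aug}{\varepsilon}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Dets}{\mathcal D}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}

\title[The Range of the Theta Invariant]{The Range of the Theta Invariant of Rational Homology Three-Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

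\begin{document}

\begin{abstract}
The invariant $\NInv\colon\SpinC(Y)\longrightarrow\Q$ of a rational homology
three-sphere is made up of the Casson-Walker invariant and the
Reidemeister-Turaev torsion. We determine which functions occur as $\NInv$,
and so answer Turaev's realization problem for finite first homology. In the
first part of the paper, we reduce the question to finitely many $p$-adic
equations for Hermitian determinants. In the second part, we make these
explicit at the odd primes, and show that the known symmetry and fractional
part of $\NInv$ are its only constraints exactly when $H_1(Y;\Z)$ can be
generated by two elements.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Introduction}

In~\cite{OS}, Ozsv\'ath and Szab\'o associated to an oriented rational
homology three-sphere $Y$ a function
$$\NInv\colon\SpinC(Y)\longrightarrow\Q,$$
by following the theta divisor of a Heegaard surface through a family of
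metrics. Their main theorem says that the sum of its values is
$\frac12|H_1(Y;\Z)|\,\lambda(Y)$, where $\lambda$ is the Casson-Walker
invariant. Nicolaescu~\cite{Nicolaescu} then identified the other Fourier
coefficients with the Reidemeister-Turaev torsion. These theorems compute
$\NInv$ for a given manifold. In this paper, we prove a converse: we find
all the constraints which the Casson-Walker invariant and the torsion
jointly satisfy, and hence the exact range of $\NInv$.

To state the results, we fix a finite abelian group $H$, written
multiplicatively, and identify a function $f\colon H\to\Q$ with
$\sum f(h)h\in\Q[H]$. A bar denotes the involution induced by
$h\mapsto h^{-1}$, and $A^*$ is the conjugate transpose of a matrix $A$.
We write $\aug$ for the augmentation, and $\nu=\sum_{h\in H}h$. A {\em
marking} of $Y$ consists of an isomorphism
$H\cong H_1(Y;\Z)\cong H^2(Y;\Z)$ and a spin structure $\spin$. A marked
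manifold gives the function $\NInv_Y(h)=\NInv(h\cdot\spin)$, and we say
that functions of this form are {\em realized}.

\begin{defn}
A function $f\colon H\to\Q$ is {\em admissible} if
\begin{enumerate}
\item it is symmetric, i.e.\ $\ov f=f$;
\item $\ell_f(g,h)=f(gh)-f(g)-f(h)+f(1)$ defines a non-singular bilinear
form $H\times H\to\Q/\Z$;
\item $\sum_{h\in H}e^{2\pi i f(h)}$ is a positive real number.
\end{enumerate}
\end{defn}

Realized functions are admissible, and for them $\ell_f$ is the linking form
up to sign (Lemma~\ref{lemma:Fractional}). Our first result, proved in
Sections~\ref{sec:RankTwo} and~\ref{sec:HigherRank}, says when there are no
other constraints.

\begin{theorem}
\label{thm:TwoGenerators}
Every admissible function on $H$ is realized if and only if $H$ can be
generated by two elements.
\end{theorem}

For such groups, then, the values of $\NInv$ can be changed by arbitrary
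integers, subject only to conjugation symmetry.

For general $H$ the further constraints are local. Let $H_p$ be the
$p$-primary part of $H$; its {\em rank} is its minimal number of generators.
Let $\nu_p=\sum_{h\in H_p}h$, and set
$$\Lambda_p=\Z_p[H_p],\qquad Q_p=\Q_p[H_p]/(\nu_p).$$
We map $\Q[H]$ to $\Q_p[H_p]$ and to $Q_p$ using the projection $H\to H_p$.
An element of a group ring is a {\em trace} if it has the form $y+\ov y$,
and it is {\em even} if it is a scalar plus a trace. A Hermitian matrix is
{\em even} if its diagonal entries are. Over $\Lambda_p$ with $p$ odd, every
Hermitian matrix is even.

An admissible $f$ singles out a finite, non-empty set
$\Omega(f)\subset H_3(H;\Z)$, the classes with linking form $\ell_f$. In
Section~\ref{sec:Linking} we attach to each $\omega\in\Omega(f)$ one marked
manifold $M_\omega$, and one Hermitian matrix $G_\omega$ over $\Q[H]$ of
equivariant linking numbers in it. These data can be chosen to depend only on
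$\omega$ and on $f$ modulo $\Z$. The following criterion, whose proof
occupies Sections~\ref{sec:Linking}--\ref{sec:RankTwo}, applies to every $H$.

\begin{theorem}
\label{thm:Criterion}
An admissible function $f$ is realized if and only if there is a class
$\omega\in\Omega(f)$ with the following property. For each prime $p$ such
that $H_p$ has rank at least three, the equation
$$f=\NInv_{M_\omega}\cdot u\cdot\det(1+G_\omega C)\qquad\text{in } Q_p$$
has a solution in which $C$ is an even matrix over $\Lambda_p$, and
$u\in\Lambda_p$ is even with $\aug(u)=1$.
\end{theorem}

\begin{cor}
\label{cor:Periodic}
There is an integer $N=N(H)>0$, divisible only by primes $p$ for which $H_p$
has rank at least three, such that if $f$ is realized and $g\in\Z[H]$ is
symmetric, then $f+Ng$ is realized. Moreover, it is decidable whether a given
function is realized.
\end{cor}

At the odd primes, the auxiliary manifolds can be removed from the criterion.
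If $H_p$ has rank $n$, fix generators $t_1,\dots,t_n$, and let $x$ be the row
vector $(t_1-1,\dots,t_n-1)$. We prove the following in
Section~\ref{sec:Odd}:

\begin{theorem}
\label{thm:Explicit}
Suppose that $H_2$ has rank at most two (for example, that $|H|$ is odd).
An admissible function $f$ is realized if and only if, for each odd prime $p$
such that $H_p$ has rank $n\geq3$, there are a symmetric unit
$u\in\Lambda_p$ and a Hermitian $n\times n$ matrix $A$ over $\Lambda_p$ with
$$xA=0,\qquad \det\aug(A)\in|H|\,\Z_p^\times,\qquad
(xx^*)^2f=u\det(A+x^*x)\quad\text{in } Q_p.$$
\end{theorem}

We now compare these results with earlier work. The sum formula of~\cite{OS}
was proved for the Seiberg-Witten invariant by Marcolli and
Wang~\cite{MarcolliWang}. Nicolaescu's theorem is also stated for the
Seiberg-Witten invariant; he points out in the introduction to the arXiv
version of~\cite{Nicolaescu} that his proof applies to $\NInv$, which settles
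the conjecture of~\cite{OS}. Rustamov~\cite{Rustamov} showed that the
renormalized Euler characteristic of Heegaard Floer homology is the same
invariant. We use $\NInv$ only through three properties shared by all of
these, so our theorems hold verbatim for each of them. The fractional part of
the torsion was studied by Turaev~\cite{TuraevBook} and by Deloup and
Massuyeau~\cite{DeloupMassuyeau}.

Turaev~\cite{TuraevSurvey} posed the problem of characterizing the pairs
$(H,\tau)$ which arise as the first homology and the torsion of a closed,
oriented three-manifold. Following Levine~\cite{Levine}, he showed that a
realizable torsion may be multiplied by a symmetric element of augmentation
one; the factor $u$ in Theorem~\ref{thm:Criterion} comes from this operation.
He also realized all symmetric elements for $H=\Z^2$, and
Alcaraz~\cite{Alcaraz} has related results on Alexander polynomials when
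$b_1>0$. Since the torsion and condition~(3) determine $\NInv_Y$ up to
$\Z\nu$, Theorem~\ref{thm:Criterion} answers Turaev's problem for finite $H$.
For cyclic $H$, Theorem~\ref{thm:TwoGenerators} is little more than Seifert's
realization of knot polynomials. The obstructions in its ``only if'' half are
of a familiar kind, going back to Lescop's surgery formula~\cite{Lescop} and
to Turaev's relation between torsion and cup products~\cite{TuraevBook}. What
is new here is that we have sufficient conditions. To obtain them, we combine
the surgery classification of Cochran, Gerges and Orr~\cite{CGO}, and the
realization of equivariant linking matrices as in~\cite{GaroufalidisLevine},
with strong approximation for Hermitian matrices of prescribed determinant.

We do not treat $b_1>0$, and we give no estimate for $N$. Also, when $H_2$
has rank at least three, our condition at the prime $2$ still refers to the
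matrices $G_\omega$. This leaves the following:

\begin{question}
Does Theorem~\ref{thm:Explicit} hold for all $H$, if its condition is imposed
at $p=2$ as well?
\end{question}

\section{The invariant modulo one}
\label{sec:Fractional}

In this section, we list the facts about $\NInv$ which we need, and describe
its fractional part.

For a marked manifold $Y$, let $\tau_Y\in\Q[H]$ be Turaev's sign-refined
torsion for the $\SpinC$ structure $\spin$, see~\cite{TuraevBook}. For a
non-trivial character $\chi$, the number $\chi(\tau_Y)$ is the torsion of the
cellular complex $C_*(Y;\C_\chi)$, based by $\spin$, multiplied by the sign of
the torsion of $C_*(Y;\R)$. It is zero exactly when $C_*(Y;\C_\chi)$ is not
acyclic. The convention is that $\partial_2$ contributes to the numerator.
We use three properties of $\NInv$.

\begin{itemize}
\item[(P1)] $\NInv_Y$ is symmetric.
\item[(P2)] If a $\SpinC$ four-manifold $(W,\mathfrak r)$ bounds
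$(Y,\mathfrak a)$, then
$$\NInv(\mathfrak a)\equiv\pm\frac{c_1(\mathfrak r)^2-\sigma(W)}{8}\pmod\Z.$$
\item[(P3)] $\aug(\NInv_Y)=\frac12|H|\lambda(Y)$, and
$\chi(\NInv_Y)=\pm\chi(\tau_Y)$ for $\chi\neq1$.
\end{itemize}

The signs are universal, and their values will not matter. Property (P2) is
part of the definition in~\cite{OS}. Property (P3) consists of the main
theorems of~\cite{OS} and~\cite{Nicolaescu}, and (P1) follows from it by
duality for the torsion. The normalization of $\lambda$ is
Walker's~\cite{Walker}: $+1$ surgery on a null-homologous knot $J$ adds
$\Delta_J''(1)$ to $\lambda$, where $\Delta_J$ is the symmetrized Alexander
polynomial with $\Delta_J(1)=1$.

\begin{lemma}
\label{lemma:Fractional}
The function $\NInv_Y$ is admissible, and $\ell_Y=\ell_{\NInv_Y}$ is the
linking form up to a universal sign. If $f$ is admissible and $\ell_f=\ell_Y$,
then there is exactly one spin structure on $Y$ for which
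$f-\NInv_Y\in\Z[H]$.
\end{lemma}

\begin{proof}
Let $Y$ bound a two-handlebody with intersection matrix $Q$. Then $\SpinC(Y)$
is the set of characteristic covectors $c$ modulo the image of $2Q$, and by
(P2), $\NInv\equiv\pm(c^TQ^{-1}c-\sigma)/8$. The second difference of this
function is $\pm Q^{-1}$. Its Gauss sum is $\sqrt{|H|}$, by van der Blij's
formula~\cite{vanderBlij}. This proves the first statement.

If $\ell_f=\ell_Y$, then modulo $\Z$ the function $f-\NInv_Y$ is a constant
plus $\ell_Y(h_0,\cdot)$, for a unique $h_0$. Symmetry gives $h_0^2=1$. Spin
structures are the self-conjugate $\SpinC$ structures, and $h_0\cdot\spin$ is
the only one for which the difference is constant modulo $\Z$. That constant
is zero, since both Gauss sums are positive.
\end{proof}

A marked manifold has a {\em class} $[Y]\in H_3(H;\Z)=\Omega_3(BH)$. Any
$\omega\in H_3(H;\Z)$ defines a pairing
$$(\phi,\psi)\mapsto\langle\phi\cup\beta\psi,\omega\rangle$$
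on $H^1(H;\Q/\Z)$, where $\beta$ is the Bockstein. We call $\omega$ {\em
non-degenerate} if this pairing is non-singular. It is then dual to a form
$\ell_\omega$ on $H$. For $\omega=[Y]$ we get the linking form up to sign, and
we fix the sign so that $\ell_{[Y]}=\ell_Y$. For admissible $f$, let
$\Omega(f)$ be the set of non-degenerate $\omega$ with $\ell_\omega=\ell_f$.

We shall use Wall's theorem~\cite{Wall} that every non-singular symmetric form
on a finite abelian group is isomorphic to the form $Q^{-1}$ on the cokernel
of a symmetric integer matrix $Q$. In particular, $\Omega(f)$ is non-empty.

\section{Linking matrices and surgery}
\label{sec:Linking}

The aim of this section is to construct $M_\omega$ and $G_\omega$, and to
express the invariant of every manifold of class $\omega$ in terms of them.

Let $Z$ be a closed, connected, oriented three-manifold with a surjection
$\pi_1(Z)\to H$, and let $\wt Z$ be the associated cover. A {\em lifted link}
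is a framed, oriented link $K_1\cup\dots\cup K_m$ whose components map
trivially to $H$, together with lifts $\wt K_i\subset\wt Z$. Surgery on it
gives another manifold with a surjection to $H$, and with the same class in
$H_3(H;\Z)$.

Suppose that $\wt Z$ is a rational homology sphere. The {\em linking matrix}
of a lifted link is then the Hermitian matrix
$$L_{ij}=\sum_{h\in H}\lk(h\wt K_i,\wt K_j)\,h\in\Q[H],$$
where self-linking numbers are measured with the framing. The matrix
$\aug(L)$ is the ordinary linking matrix in $Z$. Modulo $\Z[H]$, the entries
of $L$ are values of the equivariant linking pairing
$$b\colon H_1(\wt Z;\Z)\times H_1(\wt Z;\Z)\longrightarrow\Q[H]/\Z[H],$$
which is non-singular by Poincar\'e duality.

Let $X$ be the exterior of the link. Then $H_1(\wt X;\Q)$ is the free
$\Q[H]$-module on the lifted meridians $\wt\mu_i$, and the lifted framing
curves satisfy
\begin{equation}
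\label{eq:Longitude}
\wt\lambda_j=\sum_iL_{ij}\wt\mu_i.
\end{equation}
So if $Z'$ is the result of the surgery, $H_1(\wt Z';\Q)$ is the cokernel of
$L$. Recall also that $|H_1(Z';\Z)|=|H_1(Z;\Z)|\cdot|\det\aug(L)|$, when
$\det\aug(L)\neq0$.

\begin{lemma}[compare~\cite{GaroufalidisLevine}]
\label{lemma:Moves}
A homotopy of a lifted link, together with a change of framings, adds to $L$
an even matrix over $\Z[H]$. Every even matrix arises in this way.
\end{lemma}

\begin{proof}
A crossing change between $K_i$ and $K_j$, $i\neq j$, adds $\pm h$ to $L_{ij}$
and $\pm h^{-1}$ to $L_{ji}$. A crossing change of $K_i$ with itself adds
$\pm(h+h^{-1})$ and an integer to $L_{ii}$. A change of framing adds an
arbitrary integer to $L_{ii}$. Each $h$ and each sign can be obtained, by
pushing a finger of $K_i$ along a suitable arc.
\end{proof}

\begin{lemma}
\label{lemma:Base}
Every non-degenerate $\omega$ is the class of a marked manifold $M$ whose
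universal abelian cover $\wt M$ is a rational homology sphere.
\end{lemma}

\begin{proof}
Represent $\omega$ by a connected $Z$ such that $\pi_1(Z)\to H$ is onto.
Choose a lifted link, with exterior $X$, whose preimage generates
$H_1(\wt Z;\R)$. Then $H_1(\partial\wt X;\R)\to H_1(\wt X;\R)$ is onto, and
its kernel $\mathcal K$ is Lagrangian. Let $\mu_\alpha,\lambda_\alpha$ be the
meridians and framing curves of all the components of $\partial\wt X$. If we
increase all framings by $k$, then the cover of the surgered manifold is a
rational homology sphere, unless $\mathcal K$ contains a non-zero vector
$\sum a^k_\alpha(\lambda_\alpha+k\mu_\alpha)$. Since $\mathcal K$ is
isotropic, $(k-k')\sum a^k_\alpha a^{k'}_\alpha=0$ for any two such values of
$k$. So there are only finitely many of them, and we may assume that $\wt Z$,
and hence $Z$, is a rational homology sphere.

Since $\omega$ is non-degenerate, the linking form identifies the dual of $H$
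with an orthogonal summand of $H_1(Z;\Z)$. Its complement is the kernel $K$ of
$H_1(Z;\Z)\to H$. By Wall's theorem and Lemma~\ref{lemma:Moves}, there is a
lifted link with $\aug(L)=Q^{-1}$, where $|\det Q|=|K|$. By the same lemma,
we can add $2j(|H|-\nu)$ to each diagonal entry of $L$. This does not change
$\aug(L)$, and it makes $L$ invertible for large $j$. Surgery now gives a
manifold $M$ such that $\wt M$ is a rational homology sphere and
$|H_1(M;\Z)|=|H|$. Thus $H_1(M;\Z)\to H$ is an isomorphism.
\end{proof}

Given an admissible $f$ and $\omega\in\Omega(f)$, let $M=M_\omega$ be a
manifold as in Lemma~\ref{lemma:Base}, with the spin structure for which
$f-\NInv_M\in\Z[H]$. Note that $\chi(\NInv_M)\neq0$ for $\chi\neq1$. Choose a
lifted link $K_1\cup\dots\cup K_r$ in $M$ whose lifts, joined to a base point,
generate $\pi_1(\wt M)$, and let $G=G_\omega$ be its linking matrix. The
components are null-homologous, so $\aug(G)$ is an integer matrix. By
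Lemma~\ref{lemma:Moves}, we can and do arrange that
$$\aug(G)=0.$$

\begin{lemma}
\label{lemma:AllMatrices}
Every linking matrix in $M$ has the form $V^*GV+B$, where $V$ and $B$ are
matrices over $\Z[H]$ and $B$ is even. For every even $B$ of size at least
$r$, the matrix $(G\oplus0)+B$ is a linking matrix.
\end{lemma}

\begin{proof}
Each component of a lifted link is homotopic, together with its lift, to a
band sum of parallel copies of the $K_i$. With suitable framings, the link
formed by these band sums has a linking matrix $V^*GV$. Also, $G\oplus0$ is
the linking matrix of the $K_i$ together with some distant unknots. Both
statements now follow from Lemma~\ref{lemma:Moves}.
\end{proof}

The next lemma is due to Cochran, Gerges and Orr~\cite{CGO}. We recall the
proof, since we need to keep track of the identification with $H$.

\begin{lemma}
\label{lemma:CGO}
Every marked manifold $Y$ of class $\omega$ is obtained from $M$, compatibly
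with the maps to $H$, by surgery on a lifted link with $\det\aug(L)=1$.
\end{lemma}

\begin{proof}
There is a connected cobordism from $M$ to $Y$ over $BH$. Since $\pi_1(M)$
maps onto $H$, each one-handle is traversed once by a circle which misses the
other one-handles and is trivial in $H$. Surgery on these circles trades the
one-handles for two-handles. The three-handles are treated dually. The
two-handles are now attached along a lifted link, and $|\det\aug(L)|=1$
because $|H_1(Y;\Z)|=|H_1(M;\Z)|$. If necessary, add a distant unknot with
framing $-1$.
\end{proof}

\begin{prop}
\label{prop:Surgery}
Let $Y$ be obtained from $M$ by surgery on a lifted link with
$\det\aug(L)=1$. Then $Y$ inherits a marking, for which
$$\NInv_Y-\NInv_M\in\Z[H],\qquad
\chi(\NInv_Y)=\chi(\NInv_M)\det\chi(L)\quad\text{for }\chi\neq1.$$
\end{prop}

\begin{proof}
The map $H_1(Y;\Z)\to H$ is an isomorphism. The cores of the solid tori
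attached to the exterior $X$ are null-homologous, in both $M$ and $Y$. So a
$\SpinC$ structure on either manifold is determined by its restriction to $X$.
Matching restrictions gives a bijection $\SpinC(M)\cong\SpinC(Y)$, which
commutes with conjugation and with the action of $H$. This defines the
marking. Corresponding $\SpinC$ structures extend over the trace of the
surgery. Its intersection form is unimodular, so $c_1^2\equiv\sigma\pmod 8$
there, and the first claim follows from (P2).

For the second claim, build $M$ and $Y$ from one cell decomposition of $X$, by
adding a two-cell $D_j$ and a three-cell to each boundary torus. Use the same
lifts of the cells of $X$ in both cases, and lift the new cells into the solid
torus adjacent to the $j$th lifted boundary torus. The resulting Euler chains
agree outside the solid tori, so they define corresponding $\SpinC$
structures. By equivariance, it suffices to compare the torsions for these.

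The boundary of each new three-cell is the lifted torus, since the core lifts
to a closed curve. Thus the based complexes $C_*(\wt M)$ and $C_*(\wt Y)$
differ only in $\partial D_j$, which is $\wt\mu_j$ in the first and
$\wt\lambda_j$ in the second. By Equation~\eqref{eq:Longitude},
$\wt\lambda_j=\sum_iL_{ij}\wt\mu_i+\partial c_j$ for some
$c_j\in C_2(\wt X;\Q)$. So we get a chain map
$C_*(\wt Y;\Q)\to C_*(\wt M;\Q)$ by sending $D_j$ to $\sum_iL_{ij}D_i+c_j$ and
fixing all other cells. Its determinant is $\det L$ in degree two, and $1$ in
the other degrees.

At the trivial character, this is an isomorphism of determinant $1$ which
preserves the classes of a point and of the manifold. So the two sign
refinements agree. If $\chi\neq1$ and $\det\chi(L)\neq0$, it is again an
isomorphism, and $\chi(\tau_Y)=\chi(\tau_M)\det\chi(L)$. If $\det\chi(L)=0$,
then $H_1(Y;\C_\chi)\neq0$, and both sides vanish. Now apply (P3).
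\end{proof}

\section{A local-global principle}
\label{sec:LocalGlobal}

We keep $f$, $\omega$, $M$ and $G$ as above. Let
$\Dets_p\subset\Q_p[H_p]$ be the set of all elements $u\det(1+GC)$, where $C$
is an even $r\times r$ matrix over $\Lambda_p$, and $u\in\Lambda_p$ is even
with $\aug(u)=1$. Our aim is to prove the following:

\begin{prop}
\label{prop:LocalGlobal}
The function $f$ is realized by a manifold of class $\omega$ if and only if
$f\in\NInv_M\Dets_p$ in $Q_p$, for each prime $p$ dividing $|H|$.
\end{prop}

For any prime $p$, the ring $\Z_p[H]$ is a product of local rings, one of
which is $\Lambda_p$. We group them into {\em blocks}: a block is either a
local factor preserved by the involution, or a pair of factors exchanged by
it. For a block $\Lambda$, a {\em $\Lambda$-linking matrix} is a matrix
$V^*GV+B$ over $\Lambda\otimes\Q$, where $V$ and $B$ have entries in $\Lambda$
and $B$ is even. If $L$ is one, of size $s$, and if the matrix $C$ and the
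element $u$ are even, then
\begin{equation}
\label{eq:Border}
\begin{pmatrix}L&1\\1&-C\end{pmatrix}\oplus\big((-1)^su\big)
\end{equation}
is another, and its determinant is $u\det(1+LC)$.

\begin{lemma}
\label{lemma:PrincipalBlock}
The set $\Dets_p$ consists of the determinants of the $\Lambda_p$-linking
matrices $L$ with $\det\aug(L)=1$. It is a compact, open subset of the space
of symmetric elements of $\Q_p[H_p]$ with augmentation one.
\end{lemma}

\begin{proof}
The even elements form a ring, which contains all norms $y\ov y$. Hence
$U^*BU$ is even whenever $B$ is, and in particular so is $B^{-1}$ if it
exists. Also $\det B$ is even: in its expansion, mutually inverse permutations
combine to give traces, and involutions give products of diagonal entries and
norms, up to sign.

Now let $L=V^*GV+B$ have $\det\aug(L)=1$. Since $\aug(G)=0$, we have
$\det\aug(B)=1$, so $B$ is invertible over the local ring $\Lambda_p$. Thus
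$$\det L=\det B\cdot\det(1+G\,VB^{-1}V^*)\in\Dets_p.$$
The opposite inclusion follows from~\eqref{eq:Border}.

Compactness is clear from the definition. For openness, note that a small
Hermitian perturbation of a $\Lambda_p$-linking matrix is again one. The
algebra $\Q_p[H_p]$ is a product of fields preserved by the involution, so it
suffices to know that the determinant is an open map on Hermitian matrices
over such a field. To see this, diagonalize the matrix. If it is non-singular,
vary one diagonal entry. Otherwise, replace all but one of the vanishing
diagonal entries by small non-zero numbers, and vary the remaining one.
\end{proof}

The other blocks impose no condition:

\begin{lemma}
\label{lemma:OtherBlocks}
Let $\Lambda\neq\Lambda_p$ be a block of $\Z_p[H]$. Then every symmetric
element of $\Lambda$ is a trace, and there is a $\Lambda$-linking matrix $L$
with $\NInv_M\det L=f$ in $\Lambda\otimes\Q$.
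\end{lemma}

\begin{proof}
For some $h\in H$ of order prime to $p$, the element $1-h$ is a unit of
$\Lambda$. Then $y=(1-h)^{-1}$ satisfies $y+\ov y=1$, which proves the first
claim.

It also follows that $H_0$ and $H_3$ of $M$ vanish with coefficients in a
residue field of $\Lambda$. So $C_*(M;\Lambda)$ is homotopy equivalent to a
complex $A\colon\Lambda^k\to\Lambda^k$ in degrees two and one, where the
entries of $A$ lie in the radical. (If $\Lambda$ has two local factors, $k$ is
the same for both by Poincar\'e duality.) By (P3), $\NInv_M$ is a unit times
$\det A$. In particular, $\NInv_M$ and $f$ lie in $\Lambda$.

The module $T=H_1(M;\Lambda)$ is the cokernel of $A$, and it is generated by
the $\wt K_i$. Writing the images of the standard basis vectors in terms of
the $\wt K_i$, we get a matrix $L_0=V^*GV$ which represents $b$ on these $k$
generators. An antilinear map $T\to(\Lambda\otimes\Q)/\Lambda$ is given by a
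vector $z\in(\Lambda\otimes\Q)^k$, taken modulo $\Lambda^k$, such that
$A^*z\in\Lambda^k$. Sending it to $A^*z$ identifies the dual of $T$ with the
cokernel of $A^*$. Under this identification, the adjoint of $b$ is induced by
$A^*L_0$, a matrix over $\Lambda$. As $b$ is non-singular, $A^*L_0$ is
invertible by Nakayama's lemma. Hence $w=\NInv_M\det L_0$ is a symmetric unit
of $\Lambda$, and we can take $L=L_0\oplus(f/w)$.
\end{proof}

The passage from local to global solutions is a statement in arithmetic.

\begin{lemma}
\label{lemma:Approximation}
Let $\mathcal G$ be a coset of a lattice of full rank in the space of
Hermitian $m\times m$ matrices over $\Q[H]$, where $m\geq3$. Let
$\delta\in\Q[H]$ be symmetric. If, for every prime $p$, the $p$-adic closure
of $\mathcal G$ contains a matrix $L_p$ with determinant $\delta$, then
$\mathcal G$ contains a matrix with determinant $\delta$.
\end{lemma}

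\begin{proof}
Outside a finite set $S$ of primes, the closure of $\mathcal G$ consists of
all integral Hermitian matrices. So it suffices to find a Hermitian matrix
with determinant $\delta$ which is close to $L_p$ for $p\in S$ and integral
outside $S$. We may enlarge $S$, and we may treat the cyclotomic factors $K$
of $\Q[H]$ one at a time.

If $\delta=0$ in $K$, write $L_p=g_p^*(L_p'\oplus0)g_p$, with $L_p'$ Hermitian
of size $m-1$. It is enough to approximate $g_p$ and $L_p'$, for $p\in S$, by
matrices over $K$ which are integral outside $S$.

If $\delta\neq0$, there is a diagonal Hermitian matrix $L_0$ over $K$ with
determinant $\delta$, which is isometric to $L_p$ for every $p$. Indeed, if
$K\neq\Q$ we take $\diag(\delta,1,\dots,1)$, since Hermitian forms at a finite
place are classified by their rank and their determinant modulo
norms~\cite[Chapter~10]{Scharlau}. If $K=\Q$, almost all the Hasse invariants
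of the $L_p$ are trivial. Since $m\geq3$, there are real forms whose
determinant has the sign of $\delta$, with either Hasse invariant. We choose
the one for which the product formula holds. A rational form with these local
invariants then exists by~\cite[Chapter~IV, Proposition~7]{Serre}, and we
rescale a basis vector to make its determinant $\delta$.

Enlarge $S$ so that $L_0$ is integral outside it, and write
$L_p=g_p^*L_0g_p$. Then $\det g_p$ has norm one, so after composing with a
diagonal isometry of $L_0$ we may assume that $\det g_p=1$. By strong
approximation for $SL_m$, there is $g\in SL_m(K)$ which is close to $g_p$ for
$p\in S$ and integral outside $S$. The matrix $g^*L_0g$ is the one we want.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:LocalGlobal}]
Suppose that $f=\NInv_Y$ and $[Y]=\omega$. By Lemma~\ref{lemma:CGO}, $Y$ is
obtained from $M$ by surgery as in Proposition~\ref{prop:Surgery}. The
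inherited spin structure is the given one, by the uniqueness in
Lemma~\ref{lemma:Fractional}. So $f=\NInv_M\det L$ in $Q_p$, and
$\det L\in\Dets_p$ by Lemmas~\ref{lemma:AllMatrices}
and~\ref{lemma:PrincipalBlock}.

For the converse, define $\delta\in\Q[H]$ by $\aug(\delta)=1$ and
$\chi(\delta)=\chi(f)/\chi(\NInv_M)$ for $\chi\neq1$. For every prime $p$ and
every block $\Lambda$ of $\Z_p[H]$, the element $\delta$ is the determinant of
a $\Lambda$-linking matrix $V^*GV+B$. For $\Lambda_p$ this is the hypothesis
(and is trivial if $p\nmid|H|$); for the other blocks it is
Lemma~\ref{lemma:OtherBlocks}. The matrix
$$\begin{pmatrix}G&1&0\\1&0&V\\0&V^*&B\end{pmatrix}\oplus\big((-1)^r\big)$$
has the same determinant, and it is the sum of $G\oplus0$ and an even matrix.

Let $\mathcal G$ be the set of $m\times m$ matrices $(G\oplus0)+B$, with $B$
even over $\Z[H]$. By the first statement of Lemma~\ref{lemma:OtherBlocks},
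its $p$-adic closure is the product of the corresponding sets for the blocks.
For almost all $p$, the closure contains $\diag(\delta,1,\dots,1)$. For the
finitely many remaining primes, we use the matrices above, enlarged by
identity matrices to a common size $m\geq3$. Lemma~\ref{lemma:Approximation}
now gives $L\in\mathcal G$ with $\det L=\delta$.

By Lemma~\ref{lemma:AllMatrices}, $L$ is the linking matrix of a lifted link.
By Proposition~\ref{prop:Surgery}, surgery on it gives a manifold $Y$ of class
$\omega$ for which $f-\NInv_Y$ is integral and is killed by all non-trivial
characters. Hence $f-\NInv_Y\in\Z\nu$. Finally, adding to the link a distant
trefoil or figure-eight knot with framing $+1$ leaves $\det L$ unchanged, and
changes $\lambda$ by $2$ or $-2$ respectively. By (P3), it changes $\NInv_Y$
by $\nu$ or $-\nu$. So we can arrange that $\NInv_Y=f$.
\end{proof}

\section{$\NInv$ and groups of rank at most two}
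\label{sec:RankTwo}

In this section, we show that primes of small rank impose no condition, and
we deduce Theorem~\ref{thm:Criterion}. The sum formula of~\cite{OS} enters at
the main step, where it shows that a certain element of $\Lambda_p$ is a unit.

\begin{prop}
\label{prop:RankTwo}
If $H_p$ has rank one or two, then $f\in\NInv_M\Dets_p$ in $Q_p$.
\end{prop}

\begin{lemma}
\label{lemma:Unit}
If $H_p$ has rank one or two, there is a null-homologous knot $J\subset M$
such that $\frac12|H|\Delta_J''(1)$ is a $p$-adic unit.
\end{lemma}

\begin{proof}
We take $J$ to be the boundary of a genus one surface, obtained by plumbing
two bands whose cores represent classes $a_1,a_2\in H_p$. If $S$ is its
rational Seifert matrix, then $\frac12\Delta_J''(1)=\det S$. Modulo $\Z$, the
entries of $S$ are the values of the linking form on the $a_i$.

If $H_p$ has rank two, let $a_1,a_2$ be generators of complementary cyclic
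summands, of orders $n_1,n_2$. The integer matrix $S\cdot\diag(n_1,n_2)$
represents the isomorphism from $H_p$ to its dual, so it is invertible modulo
$p$. Thus $|H_p|\det S$ is a unit. If $H_p$ is cyclic, let $a_1$ be a
generator, let $a_2$ be trivial, and frame the second band so that $S_{22}=1$.
Then $\det S\equiv S_{11}\pmod\Z$, and again $|H_p|\det S$ is a unit.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:RankTwo}]
Let $Y$ be the result of $+1$ surgery on $J$, and write the linking matrix of
this framed knot as $1+\gamma$, so that $\aug(\gamma)=0$. By
Proposition~\ref{prop:Surgery}, the symmetric element
$\alpha=\NInv_Y-\NInv_M$ lies in $\Z[H]$, and $\alpha=\NInv_M\gamma$ in $Q_p$.
By (P3), $\aug(\alpha)=\frac12|H|\Delta_J''(1)$, so $\alpha$ is a unit of
$\Lambda_p$. Applying~\eqref{eq:Border} with $L=(\gamma)$, and using
Lemma~\ref{lemma:PrincipalBlock}, we see that $\NInv_M\Dets_p$ contains
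\begin{equation}
\label{eq:Family}
u\,\NInv_M+uc\,\alpha
\end{equation}
for all even $u,c\in\Lambda_p$ with $\aug(u)=1$. If $p$ is odd, we take $u=1$
and $c=(f-\NInv_M)/\alpha$, and we are done.

Let $p=2$, and let $H[2]=\{h\mid h^2=1\}$, a group of order two or four. The
{\em parity} of a symmetric element of $\Z[H]$ is the function $H[2]\to\F_2$
given by its coefficients. The element is a trace if and only if its parity
vanishes. For $g\in H$, set
$$e_g=g+g^{-1}-2,\qquad
F_g=e_g\NInv_M-2\big(\NInv_M(g)-\NInv_M(1)\big)\nu.$$
The coefficient of $h$ in $F_g$ is
$$\NInv_M(hg)+\NInv_M(hg^{-1})-2\NInv_M(h)-2\NInv_M(g)+2\NInv_M(1).$$
Modulo $\Z$ this is $\ell_M(g,h)+\ell_M(g^{-1},h)=0$, so $F_g\in\Z[H]$. If
$h\in H[2]$, its first two terms are equal, and it is congruent to
$2\ell_M(g,h)$ modulo $2$. As $\ell_M$ is non-singular, the parities of the
$F_g$ are all the linear functions on $H[2]$. The parity of $\nu$ is the
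constant function $1$. Since $|H[2]|\leq4$, every function $H[2]\to\F_2$ whose
values have sum zero is affine. On the other hand, the values of the parity of
$\alpha$ have sum $\aug(\alpha)\equiv1$.

We can therefore choose $g\in H$ and integers $k,k'$ so that
$$f-\NInv_M-F_g-k\alpha-k'\nu$$
is a trace. Put $u=1+e_g$. Then in $Q_2$, the difference $f-u\NInv_M$ is the
sum of $k\alpha$ and a trace from $\Lambda_2$. Since $u\alpha$ is a symmetric
unit and $u-1$ is a trace, every such sum has the form $uc\alpha$ with $c$
even. So $f$ has the form~\eqref{eq:Family}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:Criterion}]
A manifold realizing $f$ has its class in $\Omega(f)$. So the theorem follows
from Propositions~\ref{prop:LocalGlobal} and~\ref{prop:RankTwo}.
\end{proof}

If $H$ is generated by two elements, the condition of
Theorem~\ref{thm:Criterion} is empty. Since $\Omega(f)$ is non-empty, this
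proves the ``if'' half of Theorem~\ref{thm:TwoGenerators}.

\begin{proof}[\bf Proof of Corollary~\ref{cor:Periodic}]
By Lemma~\ref{lemma:PrincipalBlock}, $\NInv_M\Dets_p$ is a compact, open set
of symmetric elements of $Q_p$. So for some $k$, it is invariant under adding
$p^k$ times any symmetric element of $\Lambda_p$. Modulo $\Z[H]$ there are
only finitely many admissible functions, and for each of them $\Omega(f)$ is
finite. Hence one $k$ works for all of them, and we let $N$ be the product of
the $p^k$ over the primes of rank at least three.

To decide whether $f$ is realized, find the manifolds $M_\omega$ by
enumerating surgery diagrams. Their torsions and the matrices $G_\omega$ are
computable. What remains is to decide whether finitely many systems of
polynomial equations with rational coefficients are solvable in $\Z_p$, and
this can be done by~\cite{Nerode}.
\end{proof}

\section{$\NInv$ at the odd primes}
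\label{sec:Odd}

In this section, we prove Theorem~\ref{thm:Explicit}. Fix an odd prime $p$
such that $H_p$ has rank $n\geq1$, and write $\Lambda=\Lambda_p$. Its
augmentation ideal $I$ is minimally generated by the entries $x_i=t_i-1$ of
$x$. A Hermitian matrix $A$ with $xA=0$ defines a complex
$$C(A)\colon\qquad
\Lambda\xrightarrow{\ x^*\ }\Lambda^n\xrightarrow{\ A\ }\Lambda^n
\xrightarrow{\ x\ }\Lambda.$$
The algebra $Q_p$ is a product of fields, and $xx^*$ is a unit in it. In each
of these fields $A$ is singular, and its adjugate is a multiple of $x^*x$.
Thus, in $Q_p$,
$$\adj(A)=D(A)\,x^*x,\qquad\text{where}\quad
D(A)=\frac{\det(A+x^*x)}{(xx^*)^2}.$$
Up to a universal sign, $D(A)$ is the torsion of $C(A)$.

Let $\mathcal A$ be the set of Hermitian $A$ with $xA=0$ and
$\det\aug(A)\in|H|\,\Z_p^\times$. Reducing $xA=0$ modulo $I^2$ shows that the
columns of $\aug(A)$ are relations among the $t_i$. So for $A\in\mathcal A$,
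the matrix $\aug(A)$ presents $H_p$, and $\aug(A)^{-1}$ defines a non-singular
form on $H_p$. For a symmetric unit $u$, let
$$\kappa(u,A)=\frac{\aug(u)\det\aug(A)}{|H|}\in\Z_p^\times.$$
For $c\in\Z_p^\times$, replacing $(u,A)$ by $(c^{1-n}u,cA)$ leaves $uD(A)$
unchanged, and multiplies $\kappa$ by $c$.

\begin{lemma}
\label{lemma:Kappa}
If $f$ is admissible, $A\in\mathcal A$, and $f=uD(A)$ in $Q_p$, then
$$\ell_f(t_i,t_j)\equiv\kappa(u,A)\,\big(\aug(A)^{-1}\big)_{ij}\pmod{\Z_p}.$$
\end{lemma}

\begin{proof}
The element $u\,\adj(A)_{ij}-\ov x_ix_jf$ of $\Q_p[H_p]$ vanishes in $Q_p$.
Taking augmentations, we find that it equals
$\aug(u)\,\adj(\aug A)_{ij}\,\nu_p/|H_p|$. On the other hand,
$\ov x_ix_jf\equiv-\ell_f(t_i,t_j)\,\nu$ modulo $\Z[H]$, and $\nu$ maps to
$(|H|/|H_p|)\,\nu_p$. Compare the two expressions modulo $\Lambda$.
\end{proof}

Let $F_*$ be a finitely generated free resolution of $\Z_p$ which begins with
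$x\colon\Lambda^n\to\Lambda$. For any Hermitian $A$ with $xA=0$, the identity
in degrees zero and one extends to a chain map $\varphi\colon C(A)\to F_*$,
unique up to homotopy. The element $\varphi_3(1)$ is a cycle in
$F_3\otimes_\Lambda\Z_p$, and it defines a class
$$\omega(A)\in H_3(H_p;\Z_p)=H_3(H_p;\Z).$$
This class is additive in $A$.

\begin{lemma}
\label{lemma:Omega}
\begin{enumerate}
\item If $\omega(A)=0$, then $A=VCV^*$ for matrices $V$ and $C$ over $\Lambda$,
with $xV=0$ and $C$ Hermitian.
\item If $A\in\mathcal A$, then $\omega(A)$ is non-degenerate, and its form is
$\aug(A)^{-1}$ up to a universal sign.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\omega(A)=0$, we can write $\varphi_3(1)=\partial z+yx^*$, for some
$z\in F_4$ and some linear map $y\colon\Lambda^n\to F_3$. Define $W$ by
$W^*=\varphi_2-\partial y$. Then $W^*x^*=0$, and $A=UW^*$, where $U$ is the
matrix of $\partial\colon F_2\to F_1$. Thus $xU=0$, $xW=0$, and
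$A=\frac12(UW^*+WU^*)$. This proves (1), with $V=(U\ W)$.

For (2), represent characters $\phi,\psi\colon H_p\to\Q_p/\Z_p$ by vectors in
$\aug(A)^{-1}\Z_p^n$ which lift their values on the $t_i$. Up to sign, the cap
product with $\phi$ is the connecting map of the sequence
$$0\to I/I^2\to\Lambda/I^2\to\Z_p\to0,$$
followed by $\phi\colon I/I^2\cong H_p\to\Q_p/\Z_p$. So it can be computed in
$C(A)$. Since the top differential is $x^*$, it takes the top generator to the
two-cycle $\pm\phi$. The class $\beta\psi$ pulls back to the two-cocycle
$\pm\psi^T\aug(A)$. Hence the pairing of $\omega(A)$ is
$\pm\psi^T\aug(A)\phi$, and this is dual to the form $\pm\aug(A)^{-1}$.
\end{proof}

\begin{lemma}
\label{lemma:Model}
For any marked manifold $Y$, there are $A\in\mathcal A$ and a homotopy
equivalence $C_*(Y;\Lambda)\simeq C(A)$, under which Poincar\'e duality becomes
the evident self-duality of $C(A)$, up to signs. The class $\pm\omega(A)$ is
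the $p$-component of $[Y]$. Moreover, $\NInv_Y=uD(A)$ in $Q_p$, for a symmetric
unit $u$ with $\kappa(u,A)=\pm1$.
\end{lemma}

\begin{proof}
Since $\Lambda$ is local, $C_*(Y;\Lambda)$ is equivalent to a complex $C_*$
whose differentials vanish modulo the maximal ideal. Its ranks are $1,n,n,1$.
We can choose bases of $C_0$ and $C_1$ so that the generator of $C_0$
represents a point, and $\partial_1=x$. Poincar\'e duality is a chain
equivalence $C^{3-*}\to C_*$ which is homotopic to its adjoint. As $p$ is odd,
we can average it with its adjoint, and so make it self-adjoint. It is an
isomorphism, because both complexes are minimal.

Give $C_2$ and $C_3$ the bases dual to those of $C_1$ and $C_0$. Then
$\partial_3=\pm x^*$, and $A=\partial_2$ is Hermitian. (The sign here is the
one which makes the linking form of a three-manifold symmetric.) The matrix
$\aug(A)$ presents $H_p$, so $A\in\mathcal A$. The generator of $C_3$
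represents the fundamental class up to sign, which gives the claim about
$\omega(A)$.

The equivalence between the based complexes $C_*(Y;\Lambda)$ and $C(A)$ has a
torsion in $K_1(\Lambda)=\Lambda^\times$. So by (P3), $\NInv_Y=uD(A)$ for a
unit $u$. Comparing the torsions at the trivial character, with homology based
by the point and the fundamental class, gives
$\aug(u)\det\aug(A)=\pm|H|$. Since $\NInv_Y$ and $D(A)$ are symmetric, we may
replace $u$ by $\frac12(u+\ov u)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:Explicit}]
Necessity follows from Lemma~\ref{lemma:Model}.

For sufficiency, start with any $\omega\in\Omega(f)$. For each odd prime $p$
of rank at least three, we are given $(u,A)$ with $f=uD(A)$, and we rescale so
that $\kappa(u,A)=1$. By Lemmas~\ref{lemma:Kappa} and~\ref{lemma:Omega}, one
of the classes $\pm\omega(A)$ has the form $\ell_f|_{H_p}$. We replace the
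$p$-component of $\omega$ by that class, which keeps $\omega$ in $\Omega(f)$.
Having done this for all such primes, let $M=M_\omega$. By
Theorem~\ref{thm:Criterion}, it suffices to show that $f\in\NInv_M\Dets_p$ for
each of them.

Let $(u_0,A_0)$ be the pair which Lemma~\ref{lemma:Model} gives for $M$. After
rescaling it by $\pm1$, we have $\omega(A_0)=\omega(A)$. Then $\aug(A_0)^{-1}$
and $\aug(A)^{-1}$ define the same form $\ell_f|_{H_p}$. By
Lemma~\ref{lemma:Kappa}, applied to $\NInv_M$, the sign $\kappa(u_0,A_0)$ must
be $+1$. By Lemma~\ref{lemma:Omega}, we can write $A=A_0+VCV^*$ with $xV=0$.

The matrix $\wt A_0=A_0+x^*x$ is invertible over $\Q_p[H_p]$, because
$D(A_0)$ is a unit of $Q_p$ and $\det\aug(A_0)\neq0$. We have
$x\wt A_0=(xx^*)x$. So if $xw=0$, then $y=\wt A_0^{-1}w$ satisfies $xy=0$ and
$A_0y=w$; that is, $y$ is a rational two-chain bounding the one-cycle $w$.
Since the bases are Poincar\'e dual, the linking pairing on $H_1(M;\Lambda)$
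is given by
$$b(v,w)\equiv\eta\,v^*\wt A_0^{-1}w\pmod\Lambda,$$
for a fixed sign $\eta$. The columns of $V$ are one-cycles, and their classes
are $\Lambda$-linear combinations of the $\wt K_i$. It follows that
$L=\eta V^*\wt A_0^{-1}V$ is a $\Lambda$-linking matrix.
By~\eqref{eq:Border}, the element
$$\delta=\frac{u}{u_0}\det(1+\eta LC)
=\frac{u\det(A+x^*x)}{u_0\det(A_0+x^*x)}$$
is the determinant of a $\Lambda$-linking matrix. Its augmentation is
$\kappa(u,A)/\kappa(u_0,A_0)=1$, so $\delta\in\Dets_p$ by
Lemma~\ref{lemma:PrincipalBlock}. Finally, $\NInv_M\delta=uD(A)=f$ in $Q_p$.
\end{proof}

\section{The invariant $\NInv$ for groups of higher rank}
\label{sec:HigherRank}

It remains to show that a prime of rank at least three always imposes a
condition.

\begin{prop}
\label{prop:Obstruction}
Suppose that $H_p$ has rank $n\geq3$, and fix a non-singular symmetric form
$\ell$ on $H$. There is a character $\chi$ of order $p$ with the following
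property. As $Y$ runs through the marked manifolds with $\ell_Y=\ell$, the
numbers $\chi(\NInv_Y)$ are integral at $p$, and they all avoid one residue
class. This class is taken modulo the prime over $p$ when $p$ is odd, and
modulo $4$ when $p=2$.
\end{prop}

\begin{proof}
Suppose first that $p$ is odd. Let the $t_i$ generate the summands in a cyclic
decomposition of $H_p$. Define $\chi$ by $\chi(t_1)=\zeta$, a primitive $p$th
root of unity, and $\chi(t_i)=1$ for $i>1$. By Lemma~\ref{lemma:Model}, we can
write $\NInv_Y=uD(A)$, and we rescale so that $\kappa(u,A)=1$. Let $A'$ be
obtained from $\chi(A)$ by deleting its first row and column. Then
$$\chi(\NInv_Y)=\frac{\chi(u)\det A'}{(\zeta-1)(\ov\zeta-1)}.$$
All entries of $A'$ are divisible by $\zeta-1$, because
$\aug(A)\equiv0\pmod p$. So this number is integral, and it is divisible by
$\zeta-1$ if $n\geq4$.

If $n=3$, the two diagonal entries of $A'$ are fixed by conjugation, so they
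are divisible by $(\zeta-1)^2$. Writing the off-diagonal entry as
$(\zeta-1)s$, we get
$$\chi(\NInv_Y)\equiv-\aug(u)\,s^2\pmod{\zeta-1}.$$
Let $E$ be the diagonal matrix of the orders of the $t_i$. By
Lemma~\ref{lemma:Kappa}, the matrix $\aug(A)^{-1}E$ is determined modulo $p$
by $\ell$. Hence so is
$$\aug(u)=\frac{|H|}{|H_p|}\det\big(\aug(A)^{-1}E\big).$$
Thus at most $(p+1)/2$ residues occur.

Now let $p=2$. Let $\chi$ have order two, and let $w\in H^1(Y;\F_2)$ be the
corresponding class. We may assume that $\chi(\NInv_Y)\neq0$, since the
residues we exclude will be non-zero. With twisted coefficients $\Z_\chi$, the
groups $H_0$ and $H_2$ then have order two, $H_3$ vanishes, and
$T=H_1(Y;\Z_\chi)$ is finite. So $\chi(\NInv_Y)=\pm|T|/4$. By the universal
coefficient theorem, the $2$-primary part of $T$ has rank $n-1$. Hence
$\chi(\NInv_Y)$ is an integer, and it is even if $n\geq4$.

For $n=3$ we choose $\chi$ more carefully. The form
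$B(y,z)=\langle y^2z,[Y]\rangle$ on $H^1(Y;\F_2)$ is the restriction of the
form dual to $\ell$, so it is symmetric and depends only on $\ell$. The linear
function $y\mapsto B(y,y)$ vanishes on the radical of $B$, so it equals
$B(\cdot,w)$ for some $w$. We can take $w\neq0$, since otherwise $B$ would be
alternating and non-singular in dimension three. For this $w$, the Bockstein
$H^1(Y;\F_2)\to H^2(Y;\F_2)$ associated to $\Z_\chi$ is $y\mapsto y^2+wy$. The
form
$$(y,z)\mapsto\langle(y^2+wy)z,[Y]\rangle$$
is alternating, so this Bockstein has even rank. But its rank is the number of
summands of order two in $H^2(Y;\Z_\chi)\cong T$. Therefore the $2$-primary
part of $T$ is not $\Z/2\oplus\Z/4$, and $\chi(\NInv_Y)\not\equiv2\pmod4$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:TwoGenerators}]
The ``if'' half was proved in Section~\ref{sec:RankTwo}. Suppose that $H$
cannot be generated by two elements, so that some $H_p$ has rank at least
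three. Let $Y$ be any marked manifold. Adding an integer $k$ to the value of
$\NInv_Y$ at the identity gives an admissible function with the same form
$\ell_Y$, and it adds $k$ to $\chi(\NInv_Y)$. For suitable $k$, the result lies
in the residue class excluded by Proposition~\ref{prop:Obstruction}, so this
function is not realized.
\end{proof}

\end{document}
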